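\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jcappub}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}

\title{\boldmath Nonlinear Stability of Gravastars in Cylindrically Symmetric Space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We construct exact cylindrical gravastars made of a vacuum-energy core $(p=-\rho)$, a stiff shell $(p=\rho)$ of arbitrary thickness between two surface layers, and a vacuum exterior. All the matter obeys the dominant energy condition. We prove that these stars are nonlinearly stable against non-rotating cylindrically symmetric perturbations, including gravitational waves of both polarisations. An exact identity shows that the static star is the unique global minimiser of a conserved, renormalised C-energy. The identity bounds perturbations of any amplitude, uniformly in time, for as long as the solution remains regular. The result extends to causal barotropic matter of positive bulk pressure for which $p/\rho$ does not decrease under compression. For a shell of zero thickness we obtain the threshold of linear instability in closed form, and it shows that this condition on the surface matter cannot be weakened. We also obtain a sharp upper bound on the radius of the core.}

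\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{intro}
In general relativity the complete collapse of a star is expected to leave a singularity behind an event horizon. Mazur and Mottola \cite{MM} proposed an end state which has neither. Their gravastar has a core with $p=-\rho$, a shell of stiff fluid with $p=\rho$ and an empty exterior, with a surface layer on each face of the shell. Visser and Wiltshire \cite{VW} replaced the shell by a single layer and found equations of state (EoS) for which it is radially stable. Cattoen et al. \cite{CFV} showed that a spherical gravastar cannot be a perfect fluid throughout.

Gravitational-wave observations now test such horizonless objects \cite{CP}, and this has drawn attention to their dynamics. Yang et al. \cite{YBP} and Pitre et al. \cite{PSP} found non-radial instabilities of spherical thin shells. Macedo and Pani \cite{MP} found that a thin-shell gravastar avoids polar instability only within a window of shell stiffness.

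Bhattacharjee et al. \cite{BCP} proposed a gravastar in cylindrical symmetry. Charged and other variants are given in \cite{BC,YBB,Kuch}. In \cite{BCP} the surface stresses are computed from the formulae of spherical symmetry, and stability is inferred from the vanishing of the shell entropy with its thickness. This leaves the dynamical question open. Cylindrical symmetry has no Birkhoff theorem, so a moving shell radiates into both the core and the exterior, and the effective potential of \cite{VW} is not available. We know of no treatment of this coupled problem for a gravastar.

The closest results concern other cylindrical systems. Thorne \cite{Thorne} introduced the C-energy and showed that static vacuum and electromagnetic fields minimise it. Apostolatos and Thorne \cite{AT} proved a minimum principle, on a bounded domain, for one thin shell of counter-rotating dust around an empty interior. Instabilities of that shell were reported in \cite{NIK,KN}, while Gleiser and Ramirez \cite{GR} found a positive conserved quantity for its linear perturbations. Static shells and fluid cylinders are studied in \cite{BZ,ZB,BLSZ} and reviewed in \cite{BSW}.

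In this paper we prove a nonlinear stability estimate for the complete model, with a vacuum-energy core, a shell of finite thickness, two surface layers and an unbounded exterior (Theorem~\ref{T1}). The perturbation need not be small. The use of the C-energy comes from \cite{Thorne,AT}, and subtracting conserved particle numbers from an energy is the energy-Casimir method \cite{HMRW}. Our inequality for the core is an analogue of the one proved in \cite{Barz} for a negative cosmological constant. The local static solutions are also known. The new ingredient is the identity \eqref{master}, which writes the energy of the whole system as a sum of non-negative terms.

Section~\ref{mathform} contains the field equations and the static solution in each region. In section~\ref{JC} the regions are joined. Section~\ref{IF} treats the mass, proper length, entropy and energy, and ends with the stability theorem. In section~\ref{eos} we show that the condition on the surface EoS is sharp. Section~\ref{C} summarises the results and their limits.

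\section{Mathematical Formalism}\label{mathform}
We set $G=c=1$. We consider space-times with Killing vectors $\partial_z$ and $\partial_\phi$ which are invariant under $(z,\phi)\to(-z,-\phi)$. Taking the area element $r$ of the symmetry orbits as radial coordinate, we write the metric as \cite{BSW}
\begin{equation}
g=e^{-2\psi}\left(e^{2\nu}dt^2-e^{2\lambda}dr^2-r^2d\phi^2\right)-e^{2\psi}(dz+\omega\,d\phi)^2. \label{metric}
\end{equation}
All functions depend on $t$ and $r$. The fields $\psi$ and $\omega$ carry the two wave polarisations, and $\lambda/4$ is the C-energy. The matter is a radially moving perfect fluid. Subscripts $t,r,s$ denote partial derivatives, and we define
\begin{equation}
\begin{gathered}
s=\ln r,\qquad R=re^{-\psi},\qquad a=\ln R=s-\psi,\qquad M=e^{\nu-\lambda},\\
q=-\psi_s,\qquad j=\nu_s,\qquad A=8\pi R^2e^{2\lambda}\rho,\qquad w=p/\rho .
\end{gathered}
\end{equation}
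For $\omega=0$, $R$ is the circumferential radius. In the orthonormal frame of \eqref{metric}, the $tt$ and $rr$ Einstein equations are
\begin{equation}
\lambda_s=\psi_s^2+W+8\pi R^2e^{2\lambda}T_{\hat t\hat t},\qquad
\nu_s=\psi_s^2+W+8\pi R^2e^{2\lambda}T_{\hat r\hat r}, \label{con}
\end{equation}
where
\begin{equation}
W=r^2M^{-2}\psi_t^2+\tfrac14e^{4\psi}\left(\omega_r^2+M^{-2}\omega_t^2\right)\ge0 .
\end{equation}
For $\omega=0$ the wave equation is
\begin{equation}
(2Mq)_s+2r^2(\psi_t/M)_t=(1-w)AM, \label{wave}
\end{equation}
and the $tr$ equation reads $\lambda_t=-2q\psi_t$ wherever $\rho+p=0$.

For a static solution with $\omega=0$, these equations and the $\phi\phi$ equation reduce to
\begin{equation}
\lambda_s=q^2+A,\quad j=q^2+wA,\quad (2Mq)_s=-M_s=(1-w)AM,\quad (Mj)_s=2wAM. \label{static}
\end{equation}
In particular $M(1+2q)$ is constant. We now solve Eq.~\eqref{static} in the three regions.
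\begin{itemize}
\item {\bf Interior Region} $(0\le r<r_1)$: Here $p=-\rho$ and $8\pi\rho=\Lambda>0$. Then $M(2q+j)$ is constant, and it vanishes on a regular axis. Hence $j=-2q$ and $A=q(q+2)$. Since $a_s=1+q$, we get
\begin{equation}
\frac{dq}{da}=\frac{q(q+2)(1+2q)}{1+q},\qquad \frac{d\lambda}{da}=2q. \label{coreode}
\end{equation}
The solution with $\lambda=0$ and $\psi=\psi_0$ on the axis $q=0$ is
\begin{equation}
e^{3\lambda}=\left(1+\tfrac q2\right)^2(1+2q),\qquad e^{3(\psi-\psi_0)}=\frac{1+q/2}{1+2q},\qquad \Lambda R^2=q(q+2)e^{-2\lambda}. \label{core}
\end{equation}
This is the regular Linet-Tian metric \cite{LT}, which is not de Sitter space \cite{GP}. As $q$ runs from $0$ to $\infty$, $R$ increases from $0$ to $R_*=2^{1/3}\Lambda^{-1/2}$. For $R<R_*$, Eq.~\eqref{core} therefore defines two functions $q=Q(a)$ and $\lambda=L(a)$, with
\begin{equation}
L'=2Q,\qquad L''>0,\qquad \Lambda e^{2a+2L}=Q(Q+2). \label{LQ}
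\end{equation}
Both are $O(R^2)$ near the axis, and $L\to\infty$ as $R\to R_*$.

\item {\bf Shell} $(r_1<r<r_2)$: For $p=\rho$, both $M$ and $q=k$ are constant and $A_s=2A$. Thus
\begin{equation}
A=A_1\frac{r^2}{r_1^2},\qquad \psi=\psi_1-k\ln\frac r{r_1},\qquad \lambda=\lambda_{1+}+k^2\ln\frac r{r_1}+\frac{A-A_1}2. \label{shell}
\end{equation}
No thin-shell approximation is made. We write $A_2=A_1r_2^2/r_1^2$.

\item {\bf Exterior Region} $(r>r_2)$: In vacuum $M_s=0$, and we choose $t$ so that $M=1$. The solution is the Levi-Civita metric,
\begin{equation}
\psi=-\kappa s+{\rm const},\qquad \lambda=\nu=\kappa^2s+{\rm const}. \label{LC}
\end{equation}
Its Kretschmann scalar is $16\kappa^2(1+\kappa)^2(1+\kappa+\kappa^2)R^{-4}e^{-4\lambda}$. We shall find $\kappa>0$, so the exterior is curved.
\end{itemize}

The stability proof allows more general matter than the stiff fluid. Let the shell have energy density $\rho(n)>0$ and pressure $p=n\rho'(n)-\rho$, where $n$ is a conserved particle density. Let the layers $\Sigma_1$ at $r_1$ and $\Sigma_2$ at $r_2$ be perfect fluids with surface density $\sigma_i(n)>0$ and surface pressure $\vartheta_i=n\sigma_i'(n)-\sigma_i=w_i\sigma_i$, where $n$ is now the number per unit area. All these functions are smooth for $n>0$. Our hypothesis is
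\begin{equation}
0<w\le1\ \text{in the shell},\qquad w,\ w_1,\ w_2\ \text{are non-decreasing functions of } n. \tag{H}\label{H}
\end{equation}
It holds for the stiff shell and for layers of any constant $w_i$. Since $d\ln\rho/d\ln n=1+w$, monotonicity says that $\ln\rho$ is a convex function of $\ln n$. For $w>-1$ it is equivalent to $dp/d\rho\ge p/\rho$.

We call a time-dependent solution \emph{regular} if it has the form \eqref{metric} with a smooth axis, the fields are $C^2$ up to the boundary in each region, $n>0$ in the shell, and the layers are timelike and impermeable. The particle numbers $N_0$ of the shell and $N_1,N_2$ of the layers, per unit $z$ and $\phi$, are then conserved.

\section{Junction condition}\label{JC}
The functions $r$, $\psi$ and $\omega$ are continuous across a layer, and we choose $t$ continuous as well. We write $[f]=f_+-f_-$ for the outer value minus the inner one. Let $\tau$, $\partial_\perp$ and $\mathfrak a$ be the proper time, outward unit normal and acceleration of the layer in the two-metric $e^{2\nu}dt^2-e^{2\lambda}dr^2$. For $\omega=0$ the extrinsic curvature is
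\[
K^z_z=e^\psi\partial_\perp\psi,\qquad K^\phi_\phi=e^\psi\partial_\perp(s-\psi),\qquad K^\tau_\tau=e^\psi(\mathfrak a-\partial_\perp\psi).
\]
Israel's conditions \cite{Israel} are $[K^z_z+K^\phi_\phi]=-8\pi\sigma_i$ and $[K^\tau_\tau+K^z_z]=[K^\tau_\tau+K^\phi_\phi]=8\pi\vartheta_i$. With $m=8\pi R\sigma_i$ they become
\begin{equation}
[\partial_\perp r]=-m,\qquad [2r\partial_\perp\psi]=-m,\qquad [r\mathfrak a]=w_im. \label{israel}
\end{equation}
The first condition also holds for $\omega\ne0$, because $K^z_z+K^\phi_\phi$ is always the normal derivative of the logarithm of the area element. We have $\partial_\perp r=(e^{-2\lambda}+U^2)^{1/2}$ with $U=dr/d\tau$, so this condition can be written as
\begin{equation}
e^{-\lambda_-}-e^{-\lambda_+}=\beta m,\qquad
\beta=\frac{\sqrt{e^{-2\lambda_-}+U^2}+\sqrt{e^{-2\lambda_+}+U^2}}{e^{-\lambda_-}+e^{-\lambda_+}}\ge1. \label{beta}
\end{equation}
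Here $\beta=1$ only when $U=0$.

For a static layer $\nu$ is continuous and $r\mathfrak a=e^{-\lambda}j$. Eq.~\eqref{israel} then gives
\begin{equation}
[2Mq]=-[M]=me^\nu,\qquad [Mj]=w_ime^\nu. \label{sj}
\end{equation}
Thus $M(1+2q)=1+2\kappa$ throughout the star, and
\begin{equation}
m=\frac{2(q_+-q_-)}{1+2q_+}e^{-\lambda_-},\qquad w_i=\frac{(1+2q_-)j_+-(1+2q_+)j_-}{2(q_+-q_-)}. \label{mw}
\end{equation}
Since $M$ does not increase outward, $q$ does not decrease, and $\kappa>0$. At $\Sigma_1$ we have $j_-<0<j_+$, so $w_1>0$ in every static gravastar.

The inner layer cannot be replaced by any isotropic pressure profile. If $p<0$ on $[0,r_0)$, the last of Eqs.~\eqref{static} gives $j(r_0)<0$, whereas the second gives $j\ge0$ wherever $p\ge0$. This is the cylindrical counterpart of the result of \cite{CFV}.

For the stiff shell, choose any numbers $0<q_1<k<\kappa$ and $0<A_1<A_2$, and end the core at $q=q_1$. Continuity of $\psi$ and $\nu$, together with $e^{[\lambda]}=(1+2q_+)/(1+2q_-)$, fixes the constants in Eqs.~\eqref{shell} and \eqref{LC}. The result is an exact solution with $\sigma_1,\sigma_2>0$ and
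\begin{equation}
w_1=\frac{(1+2q_1)(k^2+A_1)+2q_1(1+2k)}{2(k-q_1)},\qquad
w_2=\frac{\kappa+k+2k\kappa}2-\frac{(1+2\kappa)A_2}{2(\kappa-k)}. \label{w12}
\end{equation}
It satisfies \eqref{H} if we take $\sigma_i\propto n^{1+w_i}$. It satisfies the dominant energy condition when $|w_i|\le1$. For example,
\begin{equation}
k=\frac12,\quad \kappa=1,\quad A_2=\frac1{12},\quad A_1=\frac{3-26q_1}{4(1+2q_1)},\quad \frac1{10}<q_1<\frac3{26} \label{example}
\end{equation}
gives $w_1=w_2=1$. In this family the shell and both layers are stiff, and $r_2/r_1$ takes every value in $(1,\infty)$.

We shall also use the \emph{zero-thickness model}, in which one layer joins the core directly to the exterior. For it Eq.~\eqref{mw} gives
\begin{equation}
w_1=\frac{\kappa^2+2q_1(1+\kappa)^2}{2(\kappa-q_1)}. \label{wthin}
\end{equation}

\section{Important features of the gravastar}\label{IF}
\subsection{Mass of the gravastar and size of the core}
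The usual Levi-Civita mass parameter, which is the mass per unit length in a weak field \cite{BSW}, equals $\kappa/(2+2\kappa)$. Every value in $(0,1/2)$ is produced by a stiff-shell gravastar obeying the dominant energy condition. Indeed, given $\kappa>0$, take $0<k<\min(\kappa,2)$ and fix $A_2>0$ by $w_2=-1$. Then $w_1\to k/2<1$ as $q_1,A_1\to0$.

The size of the core, on the other hand, is limited. For any shell with $p\ge0$, let $k$ be the value of $q$ just outside $\Sigma_1$, so that $j_+\ge k^2$. By Eq.~\eqref{mw}, the condition $w_1\le1$ requires
\[
(1+2q_1)k^2-2(1-2q_1)k+4q_1\le0 .
\]
The discriminant must be non-negative, which means $q_1(q_1+2)\le1/4$. Since $R$ increases with $q$, Eq.~\eqref{core} at $q=(\sqrt5-2)/2$ gives
\begin{equation}
\Lambda R_1^2\le\left(\frac{\sqrt5-1}2\right)^{10/3}\approx0.20 . \label{size}
\end{equation}
Equality holds for the stiff zero-thickness model with $\kappa=(\sqrt5-1)/2$.

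\subsection{Proper Length and Entropy of the Shell}
For the stiff shell with entropy density $c_0\sqrt\rho$ \cite{MM}, Eq.~\eqref{shell} gives the proper thickness and the entropy per unit $z$ as
\begin{equation}
\ell=R_1e^{\lambda_{1+}}\int_1^{r_2/r_1}y^{k+k^2}e^{A_1(y^2-1)/2}\,dy,\qquad
S=c_0\sqrt{\frac{\pi A_1}8}\;\frac{r_2^2-r_1^2}{r_1}.
\end{equation}
The entropy vanishes with the thickness, as does the integral of any bounded density. This gives no information on stability, for which we turn to the energy.

\subsection{Energy of the Gravastar}\label{energy}
Fix a static gravastar obeying \eqref{H}, and mark its quantities with a bar. Consider any regular solution with the same $\Lambda$ and the same EoS, whose initial data are of the static form \eqref{LC}, with the same $\kappa$ and constant $\omega$, outside some radius. We call such a solution \emph{admissible}. The constants in Eq.~\eqref{LC} and the particle numbers may differ from those of the static star. Rescaling $z$ multiplies all the $N_i$ by a common factor, and we use this freedom to set $N_1=\bar N_1$.

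The C-energy diverges at infinity, but the combination
\begin{equation}
E=\lim_{r\to\infty}\left(\lambda+2\kappa\psi+\kappa^2s\right)
\end{equation}
is finite. Vacuum disturbances travel with $|dr/dt|\le1$, so at each time the far field is still the initial one. Hence $E$ is conserved. The term $2\kappa\psi$ accounts for a constant offset in $\psi$ between two exteriors. It is absent from the comparison of C-energies made in \cite{NIK}. We define the conserved quantity
\begin{equation}
\Delta=E-\bar E-\sum_{i=0}^2\mu_i\epsilon_i,\qquad \epsilon_i=\ln\frac{N_i}{\bar N_i}, \label{Delta}
\end{equation}
with the constants
\[
\mu_0=\int_{\rm shell}(1+\bar w)\bar A\bar M\,d\bar s,\qquad \mu_i=(1+\bar w_i)(\bar M_{i-}-\bar M_{i+})\quad(i=1,2).
\]

We evaluate $\Delta$ on a slice of constant $t$. Each fluid element of the shell is labelled by $x$, the value of $\bar s$ which encloses the same fraction of the shell's particles in the static star. The symbol $\delta f=f-\bar f$ denotes the \emph{finite} difference at equal label, or at corresponding faces of a layer. Nothing is linearised in this section. Put
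\begin{equation}
\Phi(y)=e^y-1-y\ge0,\qquad \mathcal H=\bar M\left(\delta\lambda+2\bar q\,\delta\psi+\bar j\,\delta s\right).
\end{equation}
We follow $\mathcal H$ from the edge of the core to the exterior.
\begin{itemize}
\item {\bf Interior Region:} On the largest interval next to the axis on which $R<R_*$, let $D=\lambda-L(a)$ and $Q=Q(a)$. Using $a_s=1-\psi_s$ and Eqs.~\eqref{con} and \eqref{LQ}, we find
\begin{equation}
D_s=(\psi_s+Q)^2+W+Q(Q+2)\left(e^{2D}-1\right). \label{Ds}
\end{equation}
Hence $D_s\ge2Q(Q+2)D$. On the axis $D\to0$, and $Q=O(e^{2s})$ is integrable at $s=-\infty$. An integrating factor then gives $D\ge0$. Since $\lambda$ is finite and $L\to\infty$ at $R_*$, it follows that $R<R_*$ in the whole closed core. Integrating Eq.~\eqref{Ds} up to $\Sigma_1$ gives
\begin{equation}
D_1\ge\int_{\rm core}\left\{(\psi_s+Q)^2+W\right\}ds. \label{D1}
\end{equation}
On the inner face of $\Sigma_1$ we have $\bar j=-2\bar q=-L'(\bar a_1)$, so
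\begin{equation}
\mathcal H_{1-}=\bar M_{1-}(D_1+B_c),\qquad B_c=L(a_1)-L(\bar a_1)-L'(\bar a_1)\,\delta a_1\ge0. \label{Hcore}
\end{equation}
The sign of $B_c$ follows from the convexity of $L$.

\item {\bf Surface Layers:} Let $\alpha=\bar M_+/\bar M_-=e^{\bar\lambda_--\bar\lambda_+}$, so that $1-\alpha=\bar me^{\bar\lambda_-}>0$. Multiplying Eq.~\eqref{beta} by $e^{\lambda_-}$ gives $\alpha e^{X}+(1-\alpha)e^{Z}=1$, where
\begin{equation}
X=\delta\lambda_--\delta\lambda_+,\qquad Z=\delta\lambda_-+\delta a+\delta\ln\sigma_i+\ln\beta. \label{XZ}
\end{equation}
Writing $e^y=1+y+\Phi(y)$ turns this relation into
\[
\alpha\,\delta\lambda_+-\delta\lambda_-=\alpha\Phi(X)+(1-\alpha)\left\{\Phi(Z)+\delta a+\delta\ln\sigma_i+\ln\beta\right\}.
\]
By Eq.~\eqref{sj},
\[
[\mathcal H]=\bar M_-\left\{\alpha\,\delta\lambda_+-\delta\lambda_-+(1-\alpha)(\delta\psi+\bar w_i\delta s)\right\}.
\]
On the layer $n=N_i/r$, so $\delta\ln n=\epsilon_i-\delta s$. The convexity in \eqref{H} gives
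\begin{equation}
B_i=\delta\ln\sigma_i-(1+\bar w_i)(\epsilon_i-\delta s)\ge0. \label{Bi}
\end{equation}
Combining these relations with $\delta a=\delta s-\delta\psi$, we obtain
\begin{equation}
[\mathcal H]=\mu_i\epsilon_i+\bar M_+\Phi(X)+(\bar M_--\bar M_+)\left\{\Phi(Z)+\ln\beta+B_i\right\}. \label{Hlayer}
\end{equation}

\item {\bf Shell:} Let $\gamma$ be the Lorentz factor of the fluid relative to the slice, and let $\tilde n=\gamma n$. Since $w\le1$, we have $\rho(\tilde n)\le\gamma^2\rho(n)$. Also $T_{\hat t\hat t}=\gamma^2\rho+(\gamma^2-1)p$. Therefore
\begin{equation}
\mathcal K\equiv W+8\pi R^2e^{2\lambda}\left\{T_{\hat t\hat t}-\rho(\tilde n)\right\}\ge W+8\pi R^2e^{2\lambda}(\gamma^2-1)p\ge0.
\end{equation}
Define $\eta$ and $Y$ by $e^\eta=ds/dx$ and $\bar Ae^Y=8\pi R^2e^{2\lambda+\eta}\rho(\tilde n)$. Eqs.~\eqref{con} and \eqref{static} give
\begin{equation}
\frac{d\,\delta s}{dx}=e^\eta-1,\quad \frac{d\,\delta\psi}{dx}=e^\eta\psi_s+\bar q,\quad
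\frac{d\,\delta\lambda}{dx}=e^\eta(\psi_s^2+\mathcal K)-\bar q^2+\bar A(e^Y-1). \label{dx}
\end{equation}
We differentiate $\mathcal H$, using Eq.~\eqref{static} for its coefficients and $\bar j=\bar q^2+\bar w\bar A$:
\begin{align}
\frac1{\bar M}\frac{d\mathcal H}{dx}={}&e^\eta\left\{(\psi_s+\bar q)^2+\mathcal K\right\}\nonumber\\
&+\bar A\left\{e^Y-1+\bar w(e^\eta-1)-(1-\bar w)(\delta\lambda-\delta\psi)+2\bar w\,\delta s\right\}. \label{dH}
\end{align}
The number of particles in $ds$ is $\tilde n\,e^{2s+\lambda-\psi}ds$. The choice of label thus implies
\[
\ln(\tilde n/\bar n)=\epsilon_0-2\delta s-\delta\lambda+\delta\psi-\eta .
\]
By \eqref{H}, $B_0=\ln\{\rho(\tilde n)/\bar\rho\}-(1+\bar w)\ln(\tilde n/\bar n)\ge0$. The definition of $Y$ now becomes
\[
Y=(1-\bar w)(\delta\lambda-\delta\psi)-2\bar w\,\delta s-\bar w\eta+B_0+(1+\bar w)\epsilon_0 .
\]
We use this to eliminate $\delta\lambda$, $\delta\psi$ and $\delta s$ from Eq.~\eqref{dH}, and find
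\begin{equation}
\frac1{\bar M}\frac{d\mathcal H}{dx}=e^\eta\left\{(\psi_s+\bar q)^2+\mathcal K\right\}+\bar A\left\{\Phi(Y)+\bar w\Phi(\eta)+B_0+(1+\bar w)\epsilon_0\right\}. \label{Hshell}
\end{equation}

\item {\bf Exterior Region:} By Eq.~\eqref{con}, $(\lambda+2\kappa\psi+\kappa^2s)_s=(\psi_s+\kappa)^2+W$. Since $\bar M=1$, $\bar q=\kappa$ and $\bar j=\kappa^2$ here,
\begin{equation}
E-\bar E=\mathcal H_{2+}+\int_{\rm ext}\left\{(\psi_s+\kappa)^2+W\right\}ds. \label{Hext}
\end{equation}
\end{itemize}
We add Eq.~\eqref{Hcore}, the two jumps \eqref{Hlayer}, the increase of $\mathcal H$ across the shell from Eq.~\eqref{Hshell}, and the integral in Eq.~\eqref{Hext}. The terms in $\epsilon_i$ are those subtracted in Eq.~\eqref{Delta}. We are left with the exact identity
\begin{align}
\Delta={}&\bar M_{1-}(D_1+B_c)+\sum_{i=1}^2\Big(\bar M_{i+}\Phi(X_i)+(\bar M_{i-}-\bar M_{i+})\left\{\Phi(Z_i)+\ln\beta_i+B_i\right\}\Big)\nonumber\\
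&+\int_{\rm shell}\bar M\Big(e^\eta\left\{(\psi_s+\bar q)^2+\mathcal K\right\}+\bar A\left\{\Phi(Y)+\bar w\Phi(\eta)+B_0\right\}\Big)dx\nonumber\\
&+\int_{\rm ext}\left\{(\psi_s+\kappa)^2+W\right\}ds. \label{master}
\end{align}
Every term on the right is non-negative.

\subsection{Stability of the Gravastar}\label{stab}
Each term of Eq.~\eqref{master} is at most $\Delta$ at all times. We now convert this into a pointwise bound. Let $\varepsilon=\sqrt\Delta+\Delta$, and let $C$ denote constants which depend only on the static star.

The functions $\Phi(y)$ and $B_c(\delta a_1)$ are convex, with a non-degenerate minimum of value zero at the origin. Any such function of $y$ is bounded below by a positive multiple of $\min(y^2,|y|)$. Hence
\[
|\delta a_1|,\ |X_i|,\ |Z_i|\le C\varepsilon .
\]
At $\Sigma_1$ we have $\delta\lambda_-=D_1+B_c+L'(\bar a_1)\delta a_1$, so $|\delta\lambda_-|\le C\varepsilon$. Eq.~\eqref{XZ} then bounds $\delta\lambda_+$ and $\delta\ln\sigma_1$ in the same way. Since $\epsilon_1=0$ and $\bar w_1>0$, Eq.~\eqref{Bi} bounds $\delta s$, and therefore also $\delta\psi=\delta s-\delta a_1$.

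In the shell, $x$ ranges over a compact interval on which $\bar M$, $\bar A$ and $\bar w$ are positive. The identity $\Phi(y)=(e^{y/2}-1)^2+2\Phi(y/2)$ gives $|e^y-1|\le\Phi(y)+2\sqrt{\Phi(y)}$. By the Cauchy-Schwarz inequality,
\[
\int\left(|e^\eta-1|+|e^Y-1|\right)dx\le C\varepsilon,\qquad
\int e^\eta|\psi_s+\bar q|\,dx\le C\sqrt{(1+\varepsilon)\Delta}\le C\varepsilon .
\]
In Eq.~\eqref{dx} we now substitute
\begin{align*}
e^\eta\psi_s+\bar q&=e^\eta(\psi_s+\bar q)-\bar q(e^\eta-1),\\
e^\eta\psi_s^2-\bar q^2&=e^\eta(\psi_s+\bar q)^2-2\bar qe^\eta(\psi_s+\bar q)+\bar q^2(e^\eta-1).
\end{align*}
This shows that $\delta s$, $\delta\psi$ and $\delta\lambda$ vary by at most $C\varepsilon$ across the shell. The bound on $X_2$ carries the estimate through $\Sigma_2$.

If $\Delta=0$, these three differences vanish. So do $W$, $D$, $\eta$, $Y$, the velocities of the fluid and the layers, and $\psi_s+\kappa$ in the exterior. In the core $\psi_s=-Q(s-\psi)$, and the value of $\psi$ at $\Sigma_1$ selects the static solution of this equation. The solution is then the static star. We have proved the following result.

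\begin{theorem}\label{T1}
Let a static cylindrical gravastar satisfy \eqref{H}. For every admissible solution, the quantity $\Delta$ of Eq.~\eqref{Delta} is conserved and non-negative, and it vanishes only for the static star. There is a constant $C$, depending only on the static star, such that throughout the time of regular existence
\begin{equation}
\sup\left(|\delta\ln r|+|\delta\psi|+|\delta\lambda|\right)\le C\left(\sqrt\Delta+\Delta\right), \label{bound}
\end{equation}
where the supremum is taken over the shell and both faces of each layer. Moreover,
\begin{align}
\int_{\rm core}\left\{(\psi_s+Q)^2+W\right\}ds&+\int_{\rm shell}\left\{(\psi_s+\bar q)^2+\mathcal K\right\}ds\nonumber\\
&+\int_{\rm ext}\left\{(\psi_s+\kappa)^2+W\right\}ds+\ln(\beta_1\beta_2)\le C\Delta .
\end{align}
\end{theorem}

The number $\Delta$ is fixed by the initial far field and particle numbers, and it tends to zero as these approach their static values. A small disturbance therefore stays small. For a disturbance of any size, Eq.~\eqref{bound} keeps the shell between two fixed positive radii, so it can neither collapse to the axis nor disperse. Since $\lambda$ increases outward from zero, it stays bounded in the whole star; its divergence would signal a marginally trapped cylinder. These conclusions apply to all the exact solutions of section~\ref{JC}, including the family \eqref{example}.

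The proof treats each region separately. It therefore applies to the zero-thickness model, and to any finite sequence of shells and layers obeying \eqref{H}. The inequality $\Delta\ge0$ also holds for the ordinary fluid cylinders of \cite{BLSZ}, without core or layers, when the radius is finite and the EoS obeys \eqref{H}. In that case $\mathcal H\to0$ on the axis and $\mathcal H$ is continuous at the surface $p=0$, so Eqs.~\eqref{Hshell} and \eqref{Hext} suffice.

\section{Equation of State (EoS)}\label{eos}
We now drop \eqref{H} and find the exact threshold of linear instability for the zero-thickness model. Let $c_s^2=d\vartheta_1/d\sigma_1$ at equilibrium. We consider modes proportional to $e^{\Gamma t}$, with ${\rm Re}\,\Gamma>0$ and $\omega=0$, which are regular on the axis and decay at infinity. Coefficients of first-order quantities are evaluated on the static solution, and we omit the bars.

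Write the perturbation of $\psi$ at fixed $r$ as $(1+q)u$ in the core and as $\chi$ in the exterior. The $tr$ equation says that the perturbation of $\lambda$ is $-2q$ times that of $\psi$. In the core this means that $\lambda=L(a)$ to first order. Linearising Eq.~\eqref{wave}, with $M_s=-2AM$ and $A=Q(Q+2)$ in the core, we obtain
\begin{equation}
\left\{M(1+q)^2u_s\right\}_s=\Gamma^2r^2M^{-1}(1+q)^2u,\qquad \chi_{ss}=\Gamma^2r^2\chi. \label{modes}
\end{equation}
Let $\xi$ and $\zeta$ be the changes of $s$ and $\psi$ on the moving layer. Continuity of $\psi$ requires
\begin{equation}
(1+q_1)u=\zeta+q_1\xi,\qquad \chi=\zeta+\kappa\xi\qquad\text{at } r_1. \label{cont}
\end{equation}

Put $h_-=-(1+q_1)u_s$ and $h_+=-\chi_s$ at $r_1$. To first order, Eqs.~\eqref{con} and \eqref{beta} give on the two faces
\begin{align*}
e^{-\lambda_-}&=f\equiv e^{-L(a)}, & -\psi_{s-}&=Q+h_-, & \nu_{s-}&=-2Q+2q_1h_-,\\
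e^{-\lambda_+}&=F\equiv f-m, & -\psi_{s+}&=\kappa+h_+, & \nu_{s+}&=\kappa^2+2\kappa h_+,
\end{align*}
where $m=8\pi e^a\sigma_1(N_1e^{-s})$. To the same order, $r\partial_\perp\psi=e^{-\lambda}\psi_s$ and $r\mathfrak a=e^{-\lambda}(\nu_s+r^2M^{-2}\Gamma^2\xi)$. We introduce
\begin{equation}
V(\psi,s)=-\ln F+2\kappa\psi+\kappa^2s,
\end{equation}
whose derivatives are given by $FV_\psi=2\kappa F-2Qf-m$ and $FV_s=\kappa^2F+2Qf-w_1m$. Both vanish at equilibrium by Eq.~\eqref{sj}. Since $M_-=f/F>1$, the last two conditions in Eq.~\eqref{israel} become
\begin{equation}
V_\psi=2M_-h_--2h_+,\qquad V_s+I\Gamma^2\xi=2q_1M_-h_--2\kappa h_+, \label{linj}
\end{equation}
with $I=r_1^2(1-1/M_-)>0$. Here $(V_\psi,V_s)^T=V''v$, where $v=(\zeta,\xi)^T$ and $V''$ is the Hessian at equilibrium.

Conversely, a solution of Eqs.~\eqref{modes}, \eqref{cont} and \eqref{linj} determines a solution of all the linearised equations. The two expressions for the perturbation of $\lambda_+$, from $-\ln F$ and from $-2\kappa\chi$, agree because $V$ is stationary. Eq.~\eqref{con} determines $\nu$ in the core up to a function of $t$, which is fixed by continuity of the proper time. The $\phi\phi$ equation follows from the Bianchi identity.

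Multiply Eqs.~\eqref{modes} by $u^*$ and $\chi^*$, integrate by parts, and use Eqs.~\eqref{cont} and \eqref{linj}. This gives
\begin{align}
&\Gamma^2\left\{\int_{\rm core}\frac{r^2(1+q)^2}M|u|^2ds+\int_{\rm ext}r^2|\chi|^2ds+\frac I2|\xi|^2\right\}\nonumber\\
&\qquad+\int_{\rm core}M(1+q)^2|u_s|^2ds+\int_{\rm ext}|\chi_s|^2ds+\frac12v^\dagger V''v=0 .
\end{align}
If $V''$ is positive semi-definite, $\Gamma^2$ is real and non-positive, so no growing mode exists.

Suppose instead that $V''$ has a negative eigenvalue, and take $\Gamma$ real and positive. The regular solution with $u=1$ on the axis is positive and increasing, and the decaying exterior solution is $\chi\propto K_0(\Gamma r)$. Define at $r_1$
\[
d_-=M_-\frac{u_s}u,\qquad d_+=\frac{\Gamma r_1K_1(\Gamma r_1)}{K_0(\Gamma r_1)} .
\]
Both are positive and continuous in $\Gamma$, and both tend to zero as $\Gamma\to0$. Also $d_+\to\infty$ as $\Gamma\to\infty$. Eq.~\eqref{linj} says that $v$ lies in the kernel of the quadratic form
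\[
\tfrac12v^TV''v+\tfrac12I\Gamma^2\xi^2+d_-(\zeta+q_1\xi)^2+d_+(\zeta+\kappa\xi)^2 .
\]
Its lowest eigenvalue is negative for small $\Gamma$ and positive for large $\Gamma$. It therefore vanishes at some $\Gamma>0$, which gives a growing mode.

It remains to compute the Hessian. In the variables $(a,s)$ we have $V=-\ln F-2\kappa a+bs$, with $b=\kappa(\kappa+2)$. Stationarity gives $F_a=-2\kappa F$ and $F_s=bF$. From the form of $m$, $F_{as}=bF$ and $F_{ss}=-(1+c_s^2)bF$. Eq.~\eqref{coreode} and $(1+2q_1)f=(1+2\kappa)F$ give
\[
F_{aa}-F_a=f''-f'=-\frac{2q_1(1+2\kappa)}{1+q_1}F .
\]
Hence
\begin{equation}
V_{aa}=2(1+2\kappa)\Big(\kappa+\frac{q_1}{1+q_1}\Big),\qquad V_{as}=-b(1+2\kappa),\qquad V_{ss}=b(1+b+c_s^2).
\end{equation}
Since $V_{aa}>0$, the sign of the determinant decides the matter, and we have proved the following.

\begin{theorem}\label{T2}
The zero-thickness gravastar has a growing cylindrically symmetric mode with $\omega=0$ if and only if
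\begin{equation}
c_s^2<c_*^2\equiv\frac{\kappa^2(1+q_1)-2q_1(1+\kappa)^2}{2(\kappa+q_1+\kappa q_1)}. \label{crit}
\end{equation}
\end{theorem}

Eqs.~\eqref{wthin} and \eqref{crit} give $c_*^2<\kappa/2<w_1$, in agreement with Theorem~\ref{T1}. At fixed $\kappa$ the vacuum energy lowers the threshold, so it has a stabilising effect.

Now take a surface EoS which violates the monotonicity in \eqref{H} at some density where $w_1>0$, so that $c_s^2<w_1$ there. For small $q_1$, Eq.~\eqref{wthin} has a root $\kappa$ near $2w_1$. Eq.~\eqref{mw} then fixes $R_1=m/(8\pi\sigma_1)$, and Eq.~\eqref{core} fixes $\Lambda$. As $q_1\to0$ we have $c_*^2\to w_1$, so these gravastars are unstable for small $q_1$. Among surface EoS of positive pressure, the condition $d\vartheta_1/d\sigma_1\ge\vartheta_1/\sigma_1$ is thus necessary and sufficient for all zero-thickness gravastars made of that matter to be free of such modes.

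\section{Conclusion}\label{C}
We have constructed exact cylindrical gravastars with a stiff shell of any thickness which obey the dominant energy condition. The core is a Linet-Tian region whose radius obeys the sharp bound \eqref{size}, and the exterior is a curved Levi-Civita space-time. The stability suggested in \cite{BCP} on the basis of entropy holds for these solutions in a dynamical and nonlinear sense. The identity \eqref{master} shows that the static star is the global minimum of a conserved energy, and it bounds the motion of the shell and the radiation for perturbations of any amplitude. The same is true for all matter obeying \eqref{H}. Theorem~\ref{T2} shows that the condition on the surface matter is sharp in the zero-thickness model.

These results have definite limits. Theorem~\ref{T1} holds while the solution is regular. We have not proved an existence theorem, excluded shocks in the fluid, or shown that perturbations decay. Rotation, flow along the axis and exchange of matter through the layers are not included. Nor are perturbations which depend on $z$ or $\phi$. Since the inner layer has positive density and pressure, the spherical results of \cite{YBP,PSP} suggest that it may be unstable to warping, and this question remains open.

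\end{document}
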